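# Infinite-dimensional triangularization from one greedy basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Mesyan's characterization of the triangularizable linear transformations of an arbitrary vector space over an arbitrary field. We choose a basis greedily, preferring vectors killed by few linear factors $T-a$. Such a basis is automatically triangular, and one subtraction shows that it consists of generalized eigenvectors. The proof does not use the primary decomposition theorem, the Cayley–Hamilton theorem, the structure theorem for modules over a principal ideal domain, quotient spaces, or ordinals.

## 1. The theorem

Let $k$ be a field, $V$ a $k$-vector space of any dimension, and $T\in\operatorname{End}_k(V)$. Write $\langle X\rangle$ for the span of $X$, abbreviate $T-aI$ to $T-a$, and put
$$G_a=\bigcup_{i\ge1}\ker (T-a)^i\qquad(a\in k).$$

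We say that $T$ is *triangular* with respect to a partially ordered basis $(B,\le)$ if $Tb\in\langle u\in B: u\le b\rangle$ for every $b\in B$. It is *triangularizable* if it is triangular with respect to some well-ordered basis. A module is *locally artinian* if its finitely generated submodules are artinian. Sets of subspaces are ordered by inclusion.

**Theorem** (Mesyan [1, Theorem 8]). *The following are equivalent.*

1. *$T$ is triangularizable.*
2. *For every finite-dimensional subspace $W\subseteq V$ there is a nonconstant $p\in k[x]$ that factors into linear terms in $k[x]$ and satisfies $p(T)W=0$.*
3. *There is a well-ordered set of $T$-invariant subspaces of $V$ that is maximal as a well-ordered set of subspaces of $V$.*
4. *$V=\bigoplus_{a\in k}G_a$.*
5. *$T$ is triangular with respect to a partially ordered basis $(B,\preceq)$ in which $\{u\in B:u\preceq b\}$ is finite for every $b\in B$.*

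*If $k$ is algebraically closed, these are also equivalent to the following.*

6. *Every finite-dimensional subspace of $V$ lies in a finite-dimensional $T$-invariant subspace.*
7. *$V$ is locally artinian as a $k[x]$-module, with $x$ acting as $T$.*

## 2. Earlier proofs, and what is new

The only proof of the whole theorem that I know of is the original one. It rests on five auxiliary results [1, Lemmas 2, 3, 5, 7 and Proposition 6], together with the Cayley–Hamilton theorem and the structure theorem for finitely generated modules over a principal ideal domain.

Later work gives other routes to parts of it.

- Mesyan [2, Lemma 7 and Proposition 8] proves (1)⇔(3) for arbitrary sets of transformations. He builds triangular bases by transfinite recursion through quotient spaces.
- Edison, Iovanov and Sistko [3, Propositions 1.2 and 2.1] use that result to identify triangularizable modules with semiartinian modules whose simple subquotients are one-dimensional. For noetherian algebras they deduce local finiteness from the Loewy series.
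- For matrices, Bossoney and Troyanov [4] obtain the decomposition in (4) from explicit Hermite interpolation polynomials instead of Bézout's identity.

The contribution of this paper is a new proof, with two main simplifications.

**One construction does three jobs.** A basis chosen greedily by degree of annihilating polynomial gives triangularity, the spanning assertion in (4), and the finiteness in (5). The space is not decomposed beforehand.

**Condition (3) becomes a shortcut.** In [1, 2], (1)⇔(3) is a separate task, proved in both directions. Here (3) lies on the way from (1) to (2), and (3)⇒(2) is a short least-counterexample argument. We never have to recover a basis from a chain or reduce to finite matrices.

Section 4 gives a step-by-step comparison and credits the standard ingredients.

## 3. The proof

We use two standard consequences of the axiom of choice, both also used in [1]. Every set can be well-ordered. Every linearly independent subset of a set $S$ of vectors extends to a maximal one, which spans $\langle S\rangle$.

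Call a polynomial *split* if it equals $(x-a_1)\cdots(x-a_n)$ with $n\ge0$ and all $a_i\in k$. Put
$$F=\{v\in V: p(T)v=0\text{ for some split }p\}.$$
For $v\in F$, let $d(v)$ be the least degree of such a $p$. Thus $d(v)=0$ only for $v=0$.

Products of split polynomials are split, and polynomials in $T$ commute. So any finitely many vectors of $F$ are killed by a single nonconstant split polynomial in $T$. Hence $F$ is a subspace, and **(2) says exactly that $F=V$.**

We prove (2)⇔(4), then (2)⇒(5)⇒(1)⇒(3)⇒(2), and finally (2)⇒(6)⇒(7)⇒(2).

### The greedy basis

Assume (2). Let $B_0=\varnothing$. For $n\ge1$, extend $B_{n-1}$ to a maximal linearly independent subset $B_n$ of the set $\{v: d(v)\le n\}$. Then $B=\bigcup_n B_n$ is a basis of $V$.

Let $b\in B_n\setminus B_{n-1}$. Then $b\notin\langle B_{n-1}\rangle$, so $d(b)=n$, say $(T-a_1)\cdots(T-a_n)b=0$. Each vector $(T-a_i)b$ is killed by the product of the other $n-1$ factors. Therefore
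$$Tb-a_ib\in\langle B_{n-1}\rangle\qquad(i=1,\dots,n).\tag{$*$}$$
Subtracting gives $(a_i-a_1)b\in\langle B_{n-1}\rangle$, which forces $a_i=a_1$ for every $i$. Hence $b\in G_{a_1}$.

### Conditions (1)–(5)

**(2)⇒(4).** Each vector of $B$ lies in some $G_a$, so the $G_a$ span $V$. Suppose that $0\ne v\in G_a\cap\sum_{c\ne a}G_c$. Then $q(T)v=0$ for a product $q$ of factors $x-c$ with $c\ne a$. The last nonzero vector $w$ in the sequence $v,(T-a)v,(T-a)^2v,\dots$ satisfies $Tw=aw$. So $0=q(T)w=q(a)w\ne0$, a contradiction. Thus the sum is direct.

**(4)⇒(2).** The subspace $F$ contains every $G_a$, so $F=V$.

**(2)⇒(5).** For distinct $b,u\in B$, draw an arrow $b\to u$ if $u$ has nonzero coefficient in $Tb$. Write $u\preceq b$ if a path of zero or more arrows leads from $b$ to $u$. Only finitely many arrows leave each basis vector, and by $(*)$ every arrow lowers $d$. So there are no cycles, and only finitely many paths start at any given $b$. Hence $\preceq$ is a partial order and each $\{u:u\preceq b\}$ is finite. By the definition of the arrows, $T$ is triangular with respect to $(B,\preceq)$.

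**(5)⇒(1).** Given $(B,\preceq)$ as in (5), order $B$ by the integer $h(b)=|\{u:u\preceq b\}|$, breaking ties by any fixed well-ordering of $B$. This is a well-ordering. It extends $\preceq$, because $u\prec b$ implies $h(u)<h(b)$. So $T$ is triangular with respect to it.

For the next two implications, note that *a well-ordered set of subspaces is maximal if and only if it contains every subspace comparable with all its members.* Indeed, inserting one such subspace leaves the set well-ordered, and any larger well-ordered set consists of such subspaces.

**(1)⇒(3).** Let $T$ be triangular with respect to a well-ordered basis $(B,\le)$. The spans of the initial segments of $B$, including $\varnothing$ and $B$, form a well-ordered set $\mathcal C$ of invariant subspaces. Let $W\ne V$ be a subspace comparable with all of them, and let $b$ be the least basis vector outside $W$. Then
$$\langle u:u<b\rangle\subseteq W\subsetneq\langle u:u\le b\rangle,$$
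where the second inclusion follows from comparability. The left side has codimension one in the right side, so $W=\langle u:u<b\rangle\in\mathcal C$. Thus $\mathcal C$ is maximal.

**(3)⇒(2).** Let $\mathcal C$ be as in (3). By maximality, $V\in\mathcal C$. Suppose that $F\ne V$. Let $U$ be the least member of $\mathcal C$ not contained in $F$, and choose $v\in U\setminus F$. The subspace
$$(U\cap F)+kv$$
lies in $U$ and contains every smaller member of $\mathcal C$, so it belongs to $\mathcal C$. It is not contained in $F$, so it equals $U$. Since $Tv\in U$, we get $(T-a)v\in F$ for some $a\in k$. Thus $p(T)(T-a)v=0$ for some split $p$. This says that $v\in F$, a contradiction.

### Conditions (6) and (7)

**(2)⇒(6).** Let $W$ be finite-dimensional, with $p(T)W=0$ and $\deg p=n\ge1$. The finite-dimensional space $W+TW+\dots+T^{n-1}W$ contains $T^nW$, so it is invariant.

**(6)⇒(7).** Every finitely generated submodule lies in a finite-dimensional invariant subspace, so it is artinian.

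**(7)⇒(2), for $k$ algebraically closed.** Let $v\in V$. The descending chain of submodules $k[T]\,T^nv$ of $k[T]v$ stabilizes. Hence $T^nv=f(T)T^{n+1}v$ for some $n\ge0$ and $f\in k[x]$. So $p(T)v=0$ for the nonzero polynomial $p=x^n(1-xf)$. Since $k$ is algebraically closed, $p$ is a scalar multiple of a split polynomial, and $v\in F$. ∎

## 4. Comparison and credits

| Task | Earlier arguments | This proof |
|---|---|---|
| Show that the $G_a$ span $V$ | Bézout's identity for several polynomials [1, Lemma 2], or Hermite interpolation for matrices [4] | Subtract two instances of $(*)$ |
| Build a triangular basis | Decompose, treat each summand, and glue [1, Lemmas 2, 3, 7], or use transfinite recursion through quotients [2, Lemma 7] | Read it off from $(*)$ |
| Obtain finiteness in (5) | A descent argument on successive supports [1, Proposition 6] | Arrows lower $d$, by $(*)$ |
| Relate bases and chains | Both directions, with limit and successor cases [1, Lemma 5], [2, Proposition 8] | One direction, with no such cases |
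| Obtain split annihilators | Local finiteness by [1, Proposition 6] or Loewy series [3], followed by finite-dimensional theory | One least counterexample |
| Use condition (7) | The structure theorem over a principal ideal domain [1] | One descending chain |

Several ingredients are familiar.

- Choosing independent vectors in order of increasing weight is the greedy algorithm of matroid theory [5].
- Removing one linear factor from an annihilating polynomial is the classical device for triangularizing a matrix [6, §6.4].
- The subtraction after $(*)$ uses $(x-a)-(x-c)=c-a$, the degree-one case of Bézout's identity. The greedy choice is what makes this trivial case sufficient, even with repeated roots.
- The directness argument in (2)⇒(4) is standard; compare [7].
- The argument for (7)⇒(2) adapts the usual proof that an artinian domain is a field [8, Proposition 8.1].
- The chain of initial segments, the path order and lexicographic well-orderings all occur in [1]. Mesyan credits condition (5) to Bergman and condition (7) to a referee.

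The construction shows, after the fact, that $\langle B_n\rangle=\bigoplus_a\ker(T-a)^n$. When $V=G_0$, it is the construction of [1, Lemma 7]. In general the set $\{v:d(v)\le n\}$ is not a subspace. Choosing $B_n$ inside this *set*, rather than anywhere in its span, is what separates the eigenvalues. I have not seen this observation used for the theorem, although so elementary an idea may have appeared in finite dimensions.

## 5. A by-product: commuting transformations

The same construction proves Mesyan's simultaneous triangularization theorem [1, Theorem 15], with extra information about the basis.

**Corollary.** *Let $T_1,\dots,T_m$, with $m\ge1$, be commuting triangularizable transformations of $V$. Then $V$ has a partially ordered basis of common generalized eigenvectors, with finitely many elements below each basis vector, with respect to which every $T_j$ is triangular. The partial order extends to a well-ordering.*

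*Proof.* By the theorem, the function $d_j$ attached to $T_j$ is defined on all of $V$. Build the greedy basis using $d=d_1+\dots+d_m$.

Fix $b\in B_n\setminus B_{n-1}$ and an index $j$. Write $(T_j-a_1)\cdots(T_j-a_r)b=0$ with $r=d_j(b)\ge1$. Passing from $b$ to $(T_j-a_i)b$ lowers $d_j$. By commutativity it raises no other $d_l$. So $T_jb-a_ib\in\langle B_{n-1}\rangle$ for every $i$. As before, all the $a_i$ are equal, and $b$ is a generalized eigenvector of $T_j$.

Draw $b\to u$ if $u\ne b$ has nonzero coefficient in some $T_jb$. Finitely many arrows leave each basis vector, and each arrow lowers $d$. The proofs of (2)⇒(5) and (5)⇒(1) now apply unchanged. ∎
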